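\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Monotone Arcs Intersecting At Most $k$ Times]{Monotone Arcs on Surfaces Intersecting At Most $k$ Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p,q$ be two of the $n$ punctures of an oriented surface of genus $g$, and let $m=4g+n-2$. We prove that a monotone set of arcs from $p$ to $q$ pairwise intersecting at most $k$ times has at most $\binom{m+k}{k+1}$ elements. On spheres this bound is attained for all $k$ and $n$. For each $k$ it is asymptotically sharp as $m\to\infty$, whatever the ratio of $g$ to $n$. For $k=2$ and large genus, our examples exceed the formula conjectured by Smith and Przytycki by a factor tending to $\frac43$.
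\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected oriented surface of genus $g$ with $n\geq 2$ punctures and Euler characteristic $\chi<0$. We fix distinct punctures $p,q$ and set
$$m=4g+n-2.$$
A \emph{$k$-system} is a finite set of pairwise non-homotopic simple arcs from $p$ to $q$, any two of which have at most $k$ common points. It is \emph{monotone} if its intersection points can be linearly ordered so that each arc, run from $p$ to $q$, visits them in increasing order. This holds whenever some function on $S$ strictly increases along all the arcs. The function may depend on the system, and the arcs may wind arbitrarily around its level circles.

\begin{thm}\label{thm:main}
Let $k\geq 0$.
\begin{enumerate}[(i)]
\item A monotone $k$-system on $S$ has cardinality at most
$$\binom{m+k}{k+1}.$$
\item If $g=0$, then this bound is attained, for all $k$ and $n$.
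\item For fixed $k$, the largest monotone $k$-system on $S$ has cardinality
$$(1+o(1))\frac{(4g+n)^{k+1}}{(k+1)!}$$
as $m\to\infty$, uniformly in $g$ and $n$.
\end{enumerate}
\end{thm}

Thus a handle is worth four punctures, although in the Euler characteristic it counts only for two. This has consequences in which monotonicity plays no role.

\begin{cor}\label{cor:main}
Let $g\to\infty$.
\begin{enumerate}[(i)]
\item If $n=o(g)$, then for each fixed $k$ there are $k$-systems of cardinality $\big(\frac{2^{k+1}}{(k+1)!}+o(1)\big)|\chi|^{k+1}$.
\item If $n=o(g)$, then the largest $1$-system, monotone or not, has cardinality $(2+o(1))|\chi|^2$.
\item If $n\leq\frac25 g$ and $g$ is large, then there is a $2$-system with more than $|\chi|(|\chi|+1)(|\chi|+2)$ arcs.
\end{enumerate}
\end{cor}

\begin{rmk}
We expect Theorem~\ref{thm:main}(iii) to hold for all $k$-systems, but we have not been able to remove monotonicity from the upper bound. In particular, for $k\geq2$ and arbitrary $k$-systems we bound the leading coefficient only from below.
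\end{rmk}

\medskip\noindent\textbf{Previous Results.} The study of such systems goes back to Juvan, Malni\v{c} and Mohar \cite{JMM}. For closed curves pairwise intersecting at most $k$ times, Greene gave an upper bound of order $|\chi|^{k+1}\log|\chi|$ \cite{G}, and for $k=1$ Aougab and Gaster removed the logarithm \cite{AG}.

For arcs with arbitrary endpoints, Przytycki showed that the maximum has order $|\chi|^{k+1}$ \cite[Thm 1.5]{P}, and that for $k=1$ it equals $2|\chi|(|\chi|+1)$ \cite[Thm 1.2]{P}. For $k=2$, Smith and Przytycki obtained the value $|\chi|(|\chi|+1)(|\chi|+2)$ on spheres and conjectured it on all surfaces \cite{SP}. Corollary~\ref{cor:main}(iii) contradicts that conjecture. Their proof rests on the bound $|\chi|(|\chi|+1)$ for arcs on a sphere that join $p$ to the other punctures and pairwise intersect at most once. They exceeded this bound by one arc on a $3$-punctured torus. By Corollary~\ref{cor:main}(ii), in large genus it fails by a factor of $2$.

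For arcs joining two given punctures of a sphere, the maximum is $\binom{n-1}{2}$ if $k=1$ \cite[Thm 1.7]{P}, and Douba proved that it is $\binom n3$ if $k=2$ \cite{D}; see also Bar-Natan \cite{B}. Both values agree with Theorem~\ref{thm:main}(ii), so in these cases monotonicity costs nothing.

Monotone systems in the plane were studied by Gir\~ao, Illingworth, Scott and Wood. They showed that a non-homotopic multigraph on $n$ vertices, whose edges are $x$-monotone and pairwise cross at most $k<n$ times, has at most $2\binom{2n}{k+1}$ edges. This is sharp up to a factor depending on $k$ \cite{GISW}.

Our upper bound follows the deletion scheme of the Sauer--Shelah lemma, which in \cite{P,B,D} takes the form of forgetting a puncture. A handle cannot be forgotten, so we forget its two feet, one at a time. That separating neighbouring arcs costs one intersection is the idea behind the slits of \cite{P}. The zigzag pattern in our examples is modelled on \cite[Example 4.1]{P} and \cite{GISW}. The extra factor $2^{k+1}$ comes from branched double covers.

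\medskip\noindent\textbf{Organisation.} Section~\ref{sec:examples} contains the examples and the proof of Corollary~\ref{cor:main}. In Section~\ref{sec:outline} we derive Theorem~\ref{thm:main}(i) from two propositions, whose proofs occupy Sections~\ref{sec:forget} and~\ref{sec:sweep}.

\section{Examples}\label{sec:examples}

\subsection{Preliminaries}

An arc from $p$ to $q$ is a proper embedding $(0,1)\to S$ whose ends converge to $p$ and $q$. Homotopies of arcs are proper. The arcs of a system are always in general position: they meet transversely, and no three pass through one point. Homotopic arcs have the same class in $H_1(S\cup\{p,q\},\{p,q\})$. Homology is taken with integer coefficients.

\subsection{Lower bound in Theorem~\ref{thm:main}(ii)}\label{subs:sphere}

Let $r=n-3$. We model $S$ as the cylinder $\R\times\R/2\Z$, with coordinates $(t,y)$, punctured at $(0,0),(1,0),\ldots,(r,0)$. The ends $t=-\infty$ and $t=+\infty$ are $p$ and $q$. The lines $y=0$ and $y=1$ cut the cylinder into two open strips. Give each strip its complete conformal hyperbolic metric. The segments on which $t$ is constant are geodesics, so $t$ is strictly monotone along every other geodesic.

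To each sequence $(j_1,\ldots,j_r)$ of non-negative integers with sum at most $k+1$ we associate an arc along which $t$ increases. It starts in the strip $0<y<1$. While $i-1<t<i$, it passes $j_i$ times from one strip to the other, turning around the cylinder in one direction. We choose that direction so that the last line crossed is $y=0$. The arc changes strips at no other time, and inside the strips it is geodesic. We choose the times of all the changes generically. The number of arcs is
$$\binom{r+k+1}{k+1}=\binom{m+k}{k+1}.$$

The algebraic intersection number of the arc with the segment $(i-1,i)\times\{0\}$ is $\pm\lceil j_i/2\rceil$. Once $j_1,\ldots,j_{i-1}$ are given, the signs for $j_i=2l-1$ and $j_i=2l$ are opposite. Hence these intersection numbers determine the sequence, and the arcs are pairwise non-homotopic.

Two arcs change strips at most $2k+2$ times in total. These times divide $\R$ into at most $2k+3$ intervals, and the arcs share a strip exactly over the odd-numbered ones. Over each such interval they meet at most once. They do not meet over the first or the last interval, since distinct geodesics with a common ideal endpoint are disjoint. This leaves at most $k$ intersections. The system is monotone because $t$ increases along every arc.

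\subsection{Lower bound in Theorem~\ref{thm:main}(iii)}

Fix $k$ and let $m$ be large. If $g<m^{3/4}$, we take the system of Subsection~\ref{subs:sphere} and attach $g$ handles inside a small disc missing the arcs and the line $y=0$. Since $n=(1-o(1))m$, this system is large enough. From now on assume $g\geq m^{3/4}$, and put $b=4\lceil\sqrt m\,\rceil$.

\medskip\noindent\textbf{Definition of cells.} Mark $a$ points on the vertical diameter of the unit disc, close to the centre. Choose $k+1$ distinct directions pointing to the right. In the $j$-th direction draw $a+1$ parallel chords close to the centre, one through each of the $a+1$ parts into which the marked points cut the diameter. These chords start in a short boundary interval $I_j$ and end in a short boundary interval $O_j$. We may assume that the $2k+2$ intervals are disjoint.

A \emph{planar cell} is this disc with $a=b-1$, the marked points being punctures. A \emph{branched cell} is the double cover of the disc branched at the marked points, with $a=\frac b2-1$. Here $a$ is odd, so a branched cell has one boundary circle and genus $\frac b4-1$. In either cell, we call the chords in the $j$-th direction, or their lifts, the \emph{passages of index $j$}. We call $I_j$ and $O_j$, or their lifts, the \emph{entry} and \emph{exit ports of index $j$}.

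Each cell has at most $4(k+1)$ ports and exactly $b$ passages of each index. Passages of equal index are disjoint, and passages of different indices meet at most once.

The passages of a cell represent distinct nonzero classes in its homology relative to the ports. To see this it suffices to compare two passages joining the same ports. In a planar cell their difference encircles some punctures. In a branched cell it is a lift of a simple closed curve enclosing a positive even number of branch points. As $a$ is odd, some branch point lies outside that curve. Join it to a branch point inside by a simple path crossing the curve once. The preimage of this path is a closed curve meeting our lift once, so the lift is nonzero in homology.

\medskip\noindent\textbf{Definition of $Y$.} Let
$$M_1=\left\lfloor\frac{4g-16(k+1)\sqrt m}{b}\right\rfloor,\qquad M_2=\left\lfloor\frac{n-2}{b}\right\rfloor,\qquad M=M_1+M_2.$$
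Then $M\leq\sqrt m$ and $Mb=m-O(\sqrt m)$. Take $M_1$ branched cells and $M_2$ planar cells, and number them $1,\ldots,M$.

Let $T_0$ and $T_{k+1}$ be discs punctured at their centres $p$ and $q$. Let $T_1,\ldots,T_k$ be copies of the upper half-disc with diameter $[0,M+1]$. Glue each entry port of index $j$ to an interval of $\partial T_{j-1}$, and each exit port of index $j$ to an interval of $\partial T_j$. We use disjoint intervals and respect orientations. On each half-disc, we place the entry ports of cell $i$ in $(i-0.3,i-0.2)$ and its exit ports in $(i+0.2,i+0.3)$. Call the resulting surface $Y$.

\medskip\noindent\textbf{Definition of $\A$.} Choose cells $t_1<\cdots<t_{k+1}$, and for each $j$ a passage of index $j$ in cell $t_j$. Join $p$ to the first passage by a radius of $T_0$. Join the $j$-th passage to the next one by a semicircle in $T_j$ centred on the diameter. Join the last passage to $q$ by a radius of $T_{k+1}$. Each arc uses its own copy of each of its passages, obtained by a small generic translation of the chord. Let $\A$ be the set of all these arcs. Then
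$$|\A|=\binom{M}{k+1}b^{k+1}=(1-o(1))\frac{m^{k+1}}{(k+1)!}.$$

\medskip\noindent\textbf{Step 1.} \emph{Any two arcs of $\A$ meet at most $k$ times, and $\A$ is monotone.}

\begin{proof}
Consider two arcs with cells $(t_j)$ and $(t'_j)$. They do not meet in $T_0$ or $T_{k+1}$. For $1\leq j\leq k$ they meet at most once in $T_j$, and we charge such a point to $j$. If they meet in a cell, they do so once, and this cell is $t_u=t'_w$ with $u\neq w$. We charge that point to $\min(u,w)\leq k$.

Suppose that a point in a cell is charged to $j$, say $t_u=t'_j$ with $u>j$. Then $u$ is determined by $j$, and $t_{j+1}\leq t'_j$. Hence the two semicircles in $T_j$ lie over disjoint intervals and do not meet. Moreover $t_j<t'_j$, so $t_j\neq t'_w$ for all $w>j$. Thus no other point is charged to $j$, and there are at most $k$ points in total.

Assign to a point of a half-disc its horizontal coordinate. Assign to a point of cell $i$ the value $i+x/10$, where $x$ is the horizontal coordinate of its image in the unit disc. These values strictly increase along the part of each arc outside $T_0\cup T_{k+1}$. Ordering the intersection points by their values shows that $\A$ is monotone.
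\end{proof}

\noindent\textbf{Step 2.} \emph{The surface $Y$ embeds in $S$ so that the arcs of $\A$ are pairwise non-homotopic.}

\begin{proof}
Let $G=M_1(\frac b4-1)$ be the total genus of the cells. Suppose that $Y$ has genus $\gamma\geq G$ and $c$ boundary circles. With the punctures filled in, the first Betti number $2\gamma+c-1$ of $Y$ is at most $2G$ plus the number of ports. Attach $c-1$ bands to make the boundary connected. The genus becomes
$$\gamma+c-1\leq G+4(k+1)M\leq g.$$
We obtain $S$ by gluing on a surface with one boundary circle that carries the remaining genus and punctures. If $M_2>0$, this surface contains a puncture, since $M_2(b-1)<n-2$. If $M_2=0$, the gluing circle is already null-homologous once $p,q$ are filled in. In both cases $H_1(Y\cup\{p,q\})$ injects into $H_1(S\cup\{p,q\})$.

The difference of two distinct arcs of $\A$ is nonzero in $H_1(Y\cup\{p,q\})$. Indeed, homology relative to all the $T_j$ is the direct sum of the homologies of the cells relative to their ports. There the class of an arc determines its passages.
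\end{proof}

Together with Theorem~\ref{thm:main}(i), Steps 1 and 2 prove Theorem~\ref{thm:main}(iii).

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $|\chi|=2g+n-2$. If $n=o(g)$, then $m=(2+o(1))|\chi|$, and the examples above give (i). Part (ii) follows from (i) and the upper bound $2|\chi|(|\chi|+1)$ of \cite[Thm 1.2]{P}. If $n\leq\frac25g$, then $m\geq\frac{11}{6}|\chi|$. Since $\frac16\big(\frac{11}{6}\big)^3=\frac{1331}{1296}>1$, we obtain (iii).
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}(i)}\label{sec:outline}

We will grow a subsurface from $p$ until it fills all of $S$ except a neighbourhood of $q$, and keep track of the initial segments of the arcs. Homotopic initial segments can become distinct only when something is glued to the boundary between their endpoints. We first set up the language for this.

\subsection{Feet and windows}

A \emph{piece} is a connected oriented surface $X$ of finite type with nonempty compact boundary, one of whose punctures is $p$. A \emph{set of feet} is a finite set $F$ of disjoint closed intervals in $\partial X$. An \emph{$F$-arc} is a homotopy class of paths from $p$ to $\partial X-\bigcup F$, where the endpoint may slide in $\partial X-\bigcup F$. The pair $(X,F)$ is \emph{trivial} if $X$ is a once-punctured disc and $F=\emptyset$.

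We compactify the universal cover $\widetilde X$ to a closed disc, using a hyperbolic metric with cusps and geodesic boundary. If $X$ is a once-punctured disc, we instead add a single point. The boundary circle of this closed disc contains the lifts of $p$. It also contains the components of the preimage of $\partial X-\bigcup F$, which we call \emph{$F$-windows}.

An $F$-arc is the same as a $\pi_1X$-orbit of pairs $(a,W)$, where $a$ is a lift of $p$ and $W$ is an $F$-window. We call these pairs its \emph{lifts}. Unless $(X,F)$ is trivial, $\pi_1X$ acts freely on such pairs. Indeed, the stabiliser of a window is trivial or is generated by a hyperbolic element, and a hyperbolic element fixes no lift of $p$.

\begin{defn}
Pairs $(a,W)$ and $(a',W')$ are \emph{linked} if $a\neq a'$, $W\neq W'$, and $a,W$ separate $a'$ from $W'$ on the circle. For $F$-arcs $\alpha,\beta$, let $i_F(\alpha,\beta)$ be the number of lifts of $\beta$ linked with a fixed lift of $\alpha$. A set of $F$-arcs is \emph{$j$-bounded} if $i_F(\alpha,\beta)\leq j$ for all distinct members $\alpha,\beta$.
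\end{defn}

The number $i_F$ counts orbits of linked pairs, so it is symmetric. Linked lifts must cross, so for simple representatives $i_F$ is at most the number of intersection points. Note that a $(-1)$-bounded set has at most one element.

\subsection{Proof of Theorem~\ref{thm:main}(i)}

The first proposition controls what is lost when a foot is forgotten.

\begin{prop}\label{prop:forget}
Suppose that $(X,F)$ is not trivial, and that $F'=F\cup\{f\}$ has one more foot. Let $j\geq0$, and let $\B$ be a finite $j$-bounded set of $F'$-arcs. Then the image $\overline\B$ of $\B$ among the $F$-arcs is $j$-bounded, and there is a $(j-1)$-bounded subset $\B'\subset\B$ with
$$|\B|=|\overline\B|+|\B'|.$$
\end{prop}

The second proposition is the only place where we use monotonicity.

\begin{prop}\label{prop:sweep}
Let $\A$ be a nonempty monotone $k$-system. There are pieces $X_0\subset\cdots\subset X_T$ in $S$, and sets of feet $F_t$ in $\partial X_t$ for $t<T$, with the following properties.
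\begin{enumerate}[(a)]
\item $X_0$ is a once-punctured disc, and $X_T$ is the complement of an open once-punctured disc around $q$.
\item Each $\alpha\in\A$ meets $X_t$ in an initial segment $\alpha_t$, which for $t<T$ ends outside the feet $F_t$.
\item $\sum_t|F_t|\leq m$. If $F_t=\emptyset$, then $X_{t+1}$ is homeomorphic to $X_t$.
\item If $\alpha_t,\beta_t$ define the same $F_t$-arc in $X_t$, then $\alpha_{t+1},\beta_{t+1}$ define the same $\emptyset$-arc in $X_{t+1}$.
\item $i_{F_t}(\alpha_t,\beta_t)\leq i_\emptyset(\alpha_{t+1},\beta_{t+1})$ for all $\alpha,\beta\in\A$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply Proposition~\ref{prop:sweep}. Form a sequence of pairs $(X_t,F)$ as follows. Start at $(X_0,\emptyset)$, add the feet of $F_0$ one at a time, pass to $(X_1,\emptyset)$, and continue in this way up to $(X_T,\emptyset)$. The \emph{rank} $r$ of a term is the total number of feet added so far. Let $\A(t,F)$ be the set of $F$-arcs defined by the segments $\alpha_t$.

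A term of rank $0$ is trivial by (c). A once-punctured disc with at most one foot carries a single $F$-arc. By (d), it follows that $|\A(t,F)|=1$ whenever $r\leq1$. We claim that for $r\geq1$ and $j\geq-1$, every $j$-bounded set $\B\subset\A(t,F)$ satisfies
$$|\B|\leq\binom{r+j}{j+1}.$$
This is clear if $r=1$ or $j=-1$. For the remaining cases we use induction along the sequence and, for a given term, induction on $j$.

Suppose first that the term is $(X_{t+1},\emptyset)$. Choose an arc of $\A$ representing each element of $\B$. By (d) and (e), the initial segments of these arcs in $X_t$ define distinct $F_t$-arcs, and these form a $j$-bounded set. The preceding term $(X_t,F_t)$ has the same rank, so the claim follows.

Suppose now that the term is obtained by adding a foot. Since $r\geq2$, the preceding term has positive rank. If that term is trivial, then $|\B|\leq1$. Otherwise Proposition~\ref{prop:forget} and the inductive hypotheses give
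$$|\B|=|\overline\B|+|\B'|\leq\binom{r-1+j}{j+1}+\binom{r+j-1}{j}=\binom{r+j}{j+1}.$$
This proves the claim.

By (a), distinct arcs of $\A$ define distinct $\emptyset$-arcs in $X_T$, and these form a $k$-bounded set. By (c), the last term has rank at most $m$. Since $m\geq1$, we conclude that $|\A|\leq\binom{m+k}{k+1}$.
\end{proof}

\section{Forgetting a Foot}\label{sec:forget}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
Linked pairs remain linked when their windows shrink. Hence forgetting $f$ does not increase $i$, and $\overline\B$ is $j$-bounded.

Use the orientation of $\partial X$ to order each window from left to right. Consider an $F$-arc with a lift $(a,W)$. Since $\pi_1X$ acts freely on pairs, the $F'$-arcs above it correspond bijectively to the $F'$-windows contained in $W$. This orders them linearly, independently of the choice of lift. For $\alpha\in\B$, let $\alpha^+$ be the rightmost element of $\B$ with the same image in $\overline\B$. Put
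$$\B'=\{\alpha\in\B:\alpha\neq\alpha^+\}.$$
Then $|\B|=|\overline\B|+|\B'|$. Let $\alpha,\beta\in\B'$ be distinct. We must show that $i_{F'}(\alpha,\beta)\leq j-1$.

Choose a lift $(a,U)$ of $\alpha$, and let $W$ be the $F$-window containing $U$. As $\alpha\neq\alpha^+$, the window $U$ lies immediately to the left of a lift of $f$. The same holds for the window of any lift of $\beta$. All such windows form one orbit, so $\beta$ has a lift $(b,U)$ with the same window $U$. Since $\alpha\neq\beta$, we have $a\neq b$.

The complement $J$ of $W$ in the circle is an interval, and its interior contains all the lifts of $p$. Order $J$ from the left end of $W$ to the right end of $W$. For $F'$-windows $U_1,U_2\subset W$, the pairs $(c_1,U_1)$ and $(c_2,U_2)$ are then linked exactly when
$$c_1<c_2\text{ and }U_1>U_2,\qquad\text{or}\qquad c_1>c_2\text{ and }U_1<U_2.$$
After possibly interchanging $\alpha$ and $\beta$, we have $a<b$. Let $(a,U^+)$ be the lift of $\alpha^+$ with $U^+\subset W$, so that $U<U^+$.

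We claim that every lift $(c,V)$ of $\beta$ linked with $(a,U)$ is also linked with $(a,U^+)$. This is clear if $V\not\subset W$, since then $W$ avoids $a$, $c$ and $V$. So let $V\subset W$, and note that $V\neq U$. We have $(c,V)=\tau(b,U)$ for some $\tau\in\pi_1X$, which is nontrivial and preserves $W$. Thus $W$ is a whole boundary line of $\widetilde X$, and $\tau$ is a hyperbolic translation along it.

If $V>U$, then $\tau$ moves all interior points of $J$ to the right. Hence $c>b>a$, and $(c,V)$ is not linked with $(a,U)$, contrary to assumption. Therefore $V<U$, and so $c>a$. Since also $V<U^+$, the claim follows.

Finally, the lift $(b,U)$ of $\beta$ is linked with $(a,U^+)$ but not with $(a,U)$. We have $\alpha^+\neq\beta$ because $\alpha^+\notin\B'$. Consequently
$$i_{F'}(\alpha,\beta)+1\leq i_{F'}(\alpha^+,\beta)\leq j.\qedhere$$
\end{proof}

\section{Sweeping the Surface}\label{sec:sweep}

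\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Choose small disjoint once-punctured discs $Z_0$ around $p$ and $D$ around $q$, which meet the arcs of $\A$ in disjoint radii. We take $Z_0$ closed and $D$ open.

\medskip\noindent\textbf{Definition of $Z_t$.} We build connected subsurfaces $Z_0\subset\cdots\subset Z_T$, each of which meets every arc in an initial segment. We use two moves.
\begin{enumerate}[(1)]
\item Glue on a disc along one boundary interval, thereby lengthening some initial segment.
\item Attach a band disjoint from all the arcs.
\end{enumerate}

Treat the intersection points in the order given by monotonicity. Let $v\in\alpha\cap\beta$ be the next one, and let $B$ be a small disc around $v$. All earlier intersection points on $\alpha$ and $\beta$ already lie in the current subsurface. Hence the subarcs of $\alpha$ and $\beta$ from the subsurface to $\partial B$ contain no intersection points. Add thin fingers along these two subarcs by move (1). Their endpoints are consecutive among the four points of $(\alpha\cup\beta)\cap\partial B$. We can therefore join the fingers by move (2), with a band running along the outside of $\partial B$. Now $B$ meets the subsurface in one interval, and we add it by move (1).

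When no intersection points remain, add fingers along all the arcs up to $\partial D$. Then join consecutive fingers by bands running along the outside of $\partial D$. The last subsurface $Z_T$ contains $\partial D$ and is disjoint from $D$.

\medskip\noindent\textbf{Definition of $X_t$ and $F_t$.} Let $Y_t$ be the component of $S-Z_t$ containing $D$, and let $X_t=S-Y_t$. Then (a) holds. The part of each arc outside $Z_t$ is connected and runs to $q$, so it lies in $Y_t$. Thus $\alpha_t=\alpha\cap Z_t$.

In move (1), the piece $X_{t+1}$ is $X_t$ with a disc glued along an interval, and we put $F_t=\emptyset$. In move (2), if the band lies in $X_t$, then $X_{t+1}=X_t$, and we again put $F_t=\emptyset$. Otherwise the band crosses $Y_t$, and there are two cases.

If the band does not separate $Y_t$, then $X_{t+1}$ is $X_t$ with the band attached. We let $F_t$ consist of the two attaching intervals.

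If the band separates $Y_t$, then both of its ends lie on one circle of $\partial X_t$. Let $E$ be the closure of the union of the band and the part of $Y_t$ that it separates from $q$. Then $X_{t+1}=X_t\cup E$. The surface $E$ is disjoint from the arcs. It meets $X_t$ in one interval $f$, and possibly in some whole boundary circles. We put $F_t=\emptyset$ if $E$ is an unpunctured disc, and $F_t=\{f\}$ otherwise.

Property (b) is now clear. If $F_t=\emptyset$, then $X_{t+1}$ differs from $X_t$ by at most a disc glued along an interval. This identifies the $\emptyset$-arcs of the two pieces, taking $\alpha_t$ to $\alpha_{t+1}$. So (d), (e) and the second assertion of (c) hold in this case.

\medskip\noindent\textbf{Proof of (c).} For a piece $X$ with $s$ punctures other than $p$, let
$$\mu(X)=-2\chi(X)-s.$$
Then $\mu(X_0)=0$ and $\mu(X_T)=2(2g+n-2)-(n-2)=m$. It suffices to show that each step increases $\mu$ by at least $|F_t|$.

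A step with $F_t=\emptyset$ leaves $\mu$ unchanged. A non-separating band increases it by $2$. In the remaining case $F_t=\{f\}$; suppose that $E$ has $e$ punctures. Then $\chi(E)\leq1-e$, and $\chi(E)\leq0$ since $E$ is not an unpunctured disc. Hence $\mu$ increases by
$$2(1-\chi(E))-e\geq\max(e,2-e)\geq1.$$

\medskip\noindent\textbf{Proof of (d) and (e).} We may assume $F_t\neq\emptyset$. Then $\alpha_{t+1}=\alpha_t$ for all $\alpha\in\A$. Every component of $\partial X_t-\bigcup F_t$ containing the endpoint of some $\alpha_t$ lies in $\partial X_{t+1}$. This gives (d).

The inclusion $X_t\subset X_{t+1}$ is $\pi_1$-injective, as no boundary circle is capped by a disc. We may thus regard $\widetilde X_t$ as a subset of $\widetilde X_{t+1}$. Distinct lifts of $p$ in $\widetilde X_t$ remain distinct in $\widetilde X_{t+1}$.

Let $U\neq V$ be $F_t$-windows of $\widetilde X_t$ that lie in $\partial\widetilde X_{t+1}$. We claim that they lie on different boundary lines. Otherwise, follow the common line from $U$ to $V$. It leaves $\widetilde X_t$ at an endpoint of a lift of some foot $f$. This lift separates $\widetilde X_{t+1}$, so the line must return through its other endpoint. Hence $f$ is homotopic into $\partial X_{t+1}$, and so it cuts off an unpunctured disc from $X_{t+1}$. But $f$ either does not separate $X_{t+1}$, or separates it into $X_t$ and $E$, neither of which is an unpunctured disc. This proves the claim.

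Two transverse lifts with distinct starting points and distinct windows are linked exactly when they cross an odd number of times. Therefore lifts of $\alpha_t$ and $\beta_t$ that are linked in $\widetilde X_t$ remain linked in $\widetilde X_{t+1}$, and distinct lifts remain distinct. This gives (e).
\end{proof}

\end{document}
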